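\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\XXX}{{\mathcal X}}
\newcommand{\CH}{\operatorname{CH}\nolimits}
\newcommand{\Tr}{\operatorname{Tr}\nolimits}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}

\title[Closed points generating the Chow group of a cubic]
{The degrees of closed points generating the Chow group of a cubic
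hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zero-cycles on smooth cubic hypersurfaces with a rational point are
studied over fields of characteristic zero. For cubic surfaces, the
Chow group of zero-cycles is generated by points of degree at most 3,
by a theorem of Colliot-Th\'el\`ene. It is proved that no bound of this
kind holds uniformly in the dimension: in dimension $n$ one may need
points of degree $2^{n-O(\log^2n)}$, and there are non-effective
zero-cycles of every smaller degree. In dimensions 3, 4 and 5 the
degrees obtained are 9, 15 and 35. Exponential growth occurs already
over $\QQ(t)$. It is also shown that in every dimension $n\geq 3$ the
Chow group need not be generated by solvable points, nor by points lying
in hyperplanes. The proof uses specialization to cubics with a large
Galois orbit of nodes whose tangent cones are anisotropic.
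\end{abstract}

\maketitle

\section*{Introduction}

Coray \cite{Co} proved that a smooth cubic surface over a perfect field
which has a zero-cycle of degree 1 has a closed point of degree 1, 4 or
10. Colliot-Th\'el\`ene \cite{CT-1} developed the method so as to keep
track of rational equivalence. He showed that if a smooth cubic surface
$S$ over a field of characteristic zero has a rational point, then
$\CH_0(S)$ is generated by points of degree 1 and 3, and every
zero-cycle of large enough degree is effective. Voisin \cite{V-1}
obtained bounds of the same kind without a rational point, and removed
the degree 10 from Coray's list. Alexeev and Schreieder \cite{AS}
removed the degree 4, thus proving the conjecture of Cassels and
Swinnerton-Dyer for surfaces. For related results on cubics of higher
dimension, see \cite{Ma}.

Colliot-Th\'el\`ene asked in \cite[Introduction]{CT-1} whether his
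theorems have analogues in higher dimension. Voisin \cite{V-2} showed
that there is no effectivity bound, valid over all field extensions, for
very general hypersurfaces of dimension $n\geq3$ and of even degree at
least $2\lceil (n+2)/3\rceil$. Her result does not cover cubics. For
these one might hope for a bound which does not even depend on $n$. This
is the case for quadrics, whose group $\CH_0$ is generated by one point
of degree at most 2 (see \cite{EKM}), and the conjecture of Cassels and
Swinnerton-Dyer predicts that in any dimension a zero-cycle of degree 1
on a cubic forces a rational point. Smooth cubics of dimension at least
3 with non-trivial zero-cycles of degree 0 are known \cite{Mad},
\cite{CL}, \cite{CT-2}, but we know of no example in the literature on
which points of degree greater than 3 are shown to be needed.

We prove in this paper that there is no such uniform bound, and that any
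bound must be exponential in the dimension. For each $n\geq 3$ we define
an integer $\mu(n)$, with
$$
\mu(3)=9,\quad \mu(4)=15,\quad \mu(5)=35,\qquad
\mu(n)\geq 2^{\,n-\frac12(\log_2(n+3))^2}.
$$
We construct a smooth cubic hypersurface $X$ of dimension $n$ with a
rational point and a closed point of degree $\mu(n)$ which is not
rationally equivalent to any integral combination of points of smaller
degree (Theorem \ref{main}). Consequently $X$ carries non-effective
zero-cycles of all degrees below $\mu(n)$. The ground field is finitely
generated over any prescribed field of characteristic zero. Over the
fixed field $\QQ(t)$ we obtain the same result with
$3^{\lfloor (n+1)/2\rfloor}$ in place of $\mu(n)$ (Theorem \ref{overQ}).

The construction rules out two other natural sets of generators. In
every dimension $n\geq3$, the group $\CH_0(X)$ need not be generated by
points defined over solvable extensions, and it need not be generated by
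zero-cycles on hyperplane sections defined over the ground field
(Corollary \ref{other}). In particular, rational equivalence on cubics
cannot be reduced to the case of surfaces by taking linear sections over
the ground field.

Our results are lower bounds. We do not decide whether a finite bound
exists for each fixed $n$. Nor do we answer Voisin's question
\cite[Question 1.2]{V-2} on Coray-type bounds, since all our cubics have
rational points.

The paper is organized as follows.

Section \ref{prelim} fixes the notation and recalls the facts we need on
quadratic forms and on specialization of zero-cycles.

In Section \ref{nodes} we attach a homomorphism $\CH_0\to\ZZ/2$ to a
node with anisotropic tangent cone, and transport it to a smoothing of
the cubic. It can be non-zero only on points which specialize to the
node. The problem is thus reduced to finding such nodes of large degree.

Section \ref{rational} gives explicit examples over $\QQ$, in which the
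tangent cone is definite at a real place.

Section \ref{trace} treats cubics defined by traces in a generic field
extension. They are twisted forms of classical symmetric cubics with
many nodes. We show that their tangent cones are anisotropic when the
nodes correspond to partitions of a set into two parts whose
cardinalities are powers of 2.

In Section \ref{mainsection} we combine these cubics and prove the main
theorem and its corollaries. We also explain why the obstruction
disappears over a suitable extension of odd degree.

\section{Notation and preliminary facts}\label{prelim}

\subsection{}
All fields have characteristic zero. Let $X$ be a projective scheme over
a field $K$. We write $\CH_0(X)$ for the group of zero-cycles modulo
rational equivalence, and call a zero-cycle {\em non-effective} if it is
not rationally equivalent to an effective one. The degree of a closed
point $P$ is $[K(P):K]$. We denote by $\Gal(P)$ the Galois group of the
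Galois closure of $K(P)/K$, and call $P$ {\em solvable} if this group is
solvable. A {\em cubic} in $\PP^a_K$ is the subscheme defined by a
non-zero cubic form.

\subsection{}\label{springer}
An anisotropic quadratic form remains anisotropic over any purely
transcendental extension of the ground field. By Springer's theorem
\cite{Sp}, it also remains anisotropic over any finite extension of odd
degree. See \cite{EKM} for both facts.

\subsection{}\label{spec}
Let $R$ be a discrete valuation ring with fraction field $K$ and residue
field $k$. Let $\XXX$ be a flat projective $R$-scheme with generic fibre
$X$ and special fibre $Y$. By \cite[\S 20.3]{Fu}, there is a
specialization homomorphism
$$
\sigma:\CH_0(X)\lra\CH_0(Y),
$$
which sends a closed point $P$ to the cycle of the special fibre of its
closure $\overline P\subset\XXX$. As $\overline P$ is finite and flat
over $R$, this cycle is effective and has the same degree as $P$.

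\section{Zero-cycles and anisotropic nodes}\label{nodes}

\subsection{}
Let $Y\subset\PP^a_k$ be a cubic and $Z\in Y$ a closed point with
residue field $L$. Choose an affine chart $\Aff^a_k$ containing $Z$. Let
$f$ be the equation of $Y$ in this chart, and $z\in L^a$ the point
defined by $Z$. We call $Z$ an {\em anisotropic node} if
\begin{equation}\label{taylor}
f(z+y)=q(y)+c(y),
\end{equation}
where $c$ is homogeneous of degree 3 and $q$ is a quadratic form in the
$a$ variables $y$ which is anisotropic over $L$. In particular $q$ has
rank $a$. The quadric $q=0$ is the projectivized tangent cone of $Y_L$
at $z$, so the condition does not depend on the chart.

The next proposition is an elementary instance of the local index of a
singular point, studied in general by Gabber, Liu and Lorenzini
\cite{GLL}. For an isolated real node it is the count of points modulo 2
on a real component, as in \cite{CTI}.

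\begin{proposition}\label{parity}
Let $Z$ be an anisotropic node of $Y$. The coefficient of $Z$ in a
zero-cycle, taken modulo $2$, defines a homomorphism
$\eps:\CH_0(Y)\to\ZZ/2$.
\end{proposition}

\begin{proof}
Let $C\subset Y$ be an integral curve, $\nu:\tilde C\to C$ its
normalization, and $\varphi\in k(C)^*$. The coefficient of $Z$ in the
divisor of $\varphi$ is
$$
\sum_{\nu(p)=Z}\ord_p(\varphi)\,[k(p):L].
$$
So it is enough to show that $[k(p):L]$ is even whenever $\nu(p)=Z$.

The completed local ring of $\tilde C$ at $p$ is isomorphic to
$k(p)[[\pi]]$ as a $k$-algebra, compatibly with the residue fields. The
affine coordinates are not all algebraic over $k$ as functions on $C$.
Hence their expansion has the form
$$
z+\pi^jv+\ldots,\qquad j\geq1,\quad 0\neq v\in k(p)^a.
$$
Substitute it in $f$. The result is zero, and by (\ref{taylor}) the
coefficient of $\pi^{2j}$ is $q(v)$. Thus $q$ is isotropic over $k(p)$,
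and $[k(p):L]$ is even by \ref{springer}.
\end{proof}

\subsection{}
We say that $(Y,Z)$ is an {\em admissible pair of type} $(a,m)$ over $k$
if $Y\subset\PP^a_k$ is a cubic, $Z$ is an anisotropic node of $Y$ of
degree $m$, and $Z$ is a scheme-theoretic intersection of quadrics in
$\PP^a_k$. The last condition means that $\III_Z(2)$ is globally
generated, and can be checked over $\bar k$. By \ref{springer}, a pair
remains admissible over purely transcendental extensions of $k$. We first
show that a rational point can always be added.

\begin{lemma}\label{addpoint}
Let $(Y,Z)$ be admissible of type $(a,m)$, with $a\geq3$ and $m\geq2$.
Then $Y$ is geometrically integral. Over $k'=k(Y)$, the pair
$(Y_{k'},Z_{k'})$ is admissible of the same type, $Y(k')\neq\varnothing$,
and $\Gal(Z_{k'})\simeq\Gal(Z)$.
\end{lemma}

\begin{proof}
By (\ref{taylor}), $Y_L$ has the homogeneous equation $y_0q(y)+c(y)=0$.
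The form $q$ has rank $a\geq 3$, so it is irreducible over $\bar k$.
Suppose that it divides $c$. Then $Y_{\bar k}$ is the union of a
hyperplane and a quadric cone whose only singular point is $z$. Any
other singular point of $Y_{\bar k}$ lies on both components, and there
the quadratic part of the equation has rank at most 2. This is
impossible, since $z$ has a conjugate different from itself, where the
rank is $a$.

So $q$ and $c$ are coprime, and $y_0q+c$ is irreducible over $\bar k$.
Solving for $y_0$ shows that $Y_L$ is rational over $L$. It follows that
$k'/k$ is a regular extension, which gives the assertion on Galois
groups, and that $L\otimes_kk'=L(Y_L)$ is a purely transcendental
extension of $L$. Hence $Z_{k'}$ is a closed point of degree $m$, and it
is an anisotropic node by \ref{springer}. The generic point of $Y$
belongs to $Y(k')$.
\end{proof}

\begin{proposition}\label{smoothing}
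Let $(Y,Z)$ be an admissible pair of type $(a,m)$ over $k$, with
$a\geq 3$ and $m\geq2$, and let $O\in Y(k)$. Put $K=k(t)$. There exist a
smooth cubic $X\subset\PP^a_K$ containing $O_K$ and $Z_K$, and a
homomorphism $\eps_X:\CH_0(X)\to\ZZ/2$ with $\eps_X(Z_K)=1$, such that
any closed point $P\in X$ with $\eps_X(P)\neq0$ has the following
properties:

a) $\deg P\geq m$;

b) $\Gal(Z)$ is a quotient of a subgroup of $\Gal(P)$;

c) if $Z$ lies in no hyperplane of $\PP^a_k$, then $P$ lies in no
hyperplane of $\PP^a_K$.
\end{proposition}

\begin{proof}
As $m\geq2$, the points $O$ and $Z$ are distinct. The sheaves
$\III_Z(2)$ and $\III_O(1)$ are globally generated, hence so is
$\III_{Z\cup O}(3)$. By Bertini's theorem, a general cubic through
$Z\cup O$ is smooth outside $Z\cup O$. It is also smooth at each of the
finitely many geometric points of $Z\cup O$, because these cubics
generate the maximal ideal there. Since $k$ is infinite, there is a
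smooth cubic $G=0$ over $k$ through $Z\cup O$.

Let $F$ be the equation of $Y$, let $R=k[t]_{(t)}$, and define
$$
\XXX=\{F+tG=0\}\subset\PP^a_R .
$$
This scheme is flat over $R$, with special fibre $Y$. Its generic fibre
$X$ is smooth, since the pencil spanned by $F$ and $G$ has a smooth
member, and $X$ contains $O_K$ and $Z_K$. Put $\eps_X=\eps\circ\sigma$,
with $\sigma$ as in \ref{spec} and $\eps$ as in Proposition
\ref{parity}. The closure of $Z_K$ is $Z\times_kR$, so $\sigma(Z_K)=Z$
and $\eps_X(Z_K)=1$.

Suppose that $\eps_X(P)\neq0$. Then $Z$ lies in the special fibre of
$\overline P$, and a) follows from \ref{spec}.

For b), write $\overline P=\Spec A$. Here $A$ is a finite $R$-subalgebra
of $K(P)$, and it has a maximal ideal with residue field $L=k(Z)$. Let
$\Omega$ be the Galois closure of $K(P)/K$. Choose a prime of the
integral closure of $R$ in $\Omega$ lying over this maximal ideal. Its
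residue field is a Galois extension of $k$ containing $L$, whose Galois
group is a quotient of the decomposition group. This proves b).

For c), suppose that a non-zero linear form over $K$ vanishes at $P$.
Scale it so that its coefficients lie in $R$ and are not all divisible
by $t$. It vanishes on $\overline P$, so its reduction is a non-zero
linear form over $k$ vanishing at $Z$.
\end{proof}

New pairs will be obtained by adding affine equations in separate
variables. Under this operation the dimensions add and the degrees of
the nodes multiply.

\begin{lemma}\label{sum}
Let $(Y_j,Z_j)$, $j=1,\ldots,r$, be admissible pairs of types
$(a_j,m_j)$ over $k$. For each $j$ choose an affine chart containing
$Z_j$, and let $f_j$, $q_j$, $L_j$ be as in (\ref{taylor}). Let
$s_1,\ldots,s_r\in k^*$. Suppose that
$L=L_1\otimes_k\cdots\otimes_kL_r$ is a field and that
$s_1q_1\perp\cdots\perp s_rq_r$ is anisotropic over $L$. Then the cubic
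with affine equation
$$
s_1f_1(x^{(1)})+\cdots+s_rf_r(x^{(r)})=0
$$
and the point $Z=Z_1\times\cdots\times Z_r$ form an admissible pair of
type $(\sum a_j,\prod m_j)$.
\end{lemma}

\begin{proof}
The equation is understood to be homogenized to degree 3, with an extra
variable $x_0$. Adding the expansions (\ref{taylor}) shows that $Z$ is
an anisotropic node. For each $j$, take the quadratic forms in
$(x_0,x^{(j)})$ vanishing on $Z_j$. On $x_0\neq0$, all these forms
together define the scheme $Z$. On $x_0=0$, those with index $j$ force
$x^{(j)}=0$, because $Z_j$ does not meet the hyperplane at infinity. So
they have no common zero there.
\end{proof}

\section{Examples over the rational numbers}\label{rational}

\begin{theorem}\label{overQ}
Let $n\geq3$ and $m=3^{\lfloor(n+1)/2\rfloor}$. There is a smooth cubic
$X\subset\PP^{n+1}$ over $\QQ(t)$ with a rational point, such that
$\CH_0(X)$ is not generated by the closed points of degree less than
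$m$, and $X$ has a non-effective zero-cycle of each degree less than
$m$.
\end{theorem}

The building block is a triangle of conjugate lines in the plane.

\begin{lemma}\label{triangle}
Let $p$ be a prime, $\theta=\sqrt[3]{p}\in\RR$, and
$$
f_p(x,y)=1+px^3+p^2y^3-3pxy .
$$
The cubic $f_p=0$ and the closed point $Z_p$ defined by
$(\theta^{-1},\theta^{-2})$ form an admissible pair of type $(2,3)$ over
$\QQ$. The corresponding form $q$ is positive definite for the embedding
$\QQ(\theta)\subset\RR$.
\end{lemma}

\begin{proof}
Put $\theta x=1+\xi$ and $\theta^2y=1+\eta$. Then
$$
f_p=1+(1+\xi)^3+(1+\eta)^3-3(1+\xi)(1+\eta)
=3(\xi^2-\xi\eta+\eta^2)+\xi^3+\eta^3 .
$$
The quadrics $x^2-x_0y$, $py^2-x_0x$, $pxy-x_0^2$ have no common zero on
$x_0=0$. On $x_0=1$ they define the scheme $y=x^2$, $px^3=1$, which is
$Z_p$.
\end{proof}

\subsection{}\label{trivial}
We shall also use the {\em trivial pair}, of type $(1,1)$. It is given
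by the affine equation $w^2=0$ and the point $w=0$.

\begin{proof}[Proof of Theorem \ref{overQ}]
Put $a=n+1$, $g=\lfloor a/2\rfloor$ and $r=\lceil a/2\rceil\geq 2$. Let
$p_1=2,p_2,\ldots,p_g$ be distinct primes, and consider the polynomial
in $a$ variables
$$
f=(r-1)f_{2}(x_1,y_1)+\sum_{j=2}^gf_{p_j}(x_j,y_j)+w^2,
$$
where the variable $w$ and the last term are omitted if $a$ is even.

The $p_j$ are independent modulo cubes in $\QQ^*$, hence also in the
quadratic field $\QQ(\sqrt{-3})$. By Kummer theory, the tensor product
of the fields $\QQ(\sqrt[3]{p_j})$ is a field $L$ of degree $3^g$. Embed
it in $\RR$ by taking the real cube roots. The quadratic form which
occurs in Lemma \ref{sum} is then positive definite, by Lemma
\ref{triangle}, so it is anisotropic over $L$. Thus $f$ defines an
admissible pair $(Y,Z)$ of type $(a,m)$ over $\QQ$.

We have $f_2(-1,0)=-1$ and $f_p(0,0)=1$. Hence $Y$ contains the rational
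point $O$ given by $(x_1,y_1)=(-1,0)$, $(x_j,y_j)=(0,0)$ for $j\geq2$,
and $w=1$. Let $X$ and $\eps_X$ be given by Proposition \ref{smoothing}.
The homomorphism $\eps_X$ is non-zero and vanishes on all closed points
of degree less than $m$, so these do not generate $\CH_0(X)$. It also
vanishes on all effective cycles of degree $e<m$, while it takes the
value 1 on the cycle $Z_K-(m-e)O_K$ of degree $e$.
\end{proof}

For $n=3$, the special fibre is the threefold
$$
2+2x_1^3+4y_1^3-6x_1y_1+3x_2^3+9y_2^3-9x_2y_2=0,
$$
and the node has residue field $\QQ(\sqrt[3]2,\sqrt[3]3)$, of degree 9.

\section{Cubics defined by traces}\label{trace}

\subsection{}\label{setup}
Fix a field $k_0$. Let $h\leq h'$ be powers of 2, with $h\geq1$ and
$h'\geq2$, and put $N=h+h'$. Let $S_N$ act on $M=k_0(u_1,\ldots,u_N)$ by
permuting the variables. Put $k=M^{S_N}$ and $E=k(u_1)$, and write $\Tr$
for the trace of $E/k$. The $N$ embeddings of $E$ in $M$ give an
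isomorphism
$$
E\otimes_kM\simeq M^N=\QQ^N\otimes_\QQ M .
$$
It transforms $\Tr$ into the sum of the coordinates, and the Galois
action on $M$ into the diagonal action of $S_N$ on $\QQ^N\otimes M$. For
$A\subset\{1,\ldots,N\}$, we denote by $1_A\in\QQ^N$ its characteristic
vector.

If $h<h'$, consider the affine space $\{x\in E:\Tr x=h\}$ over $k$, and
define $Y$ and $Z$ in its projective completion by the affine equations
\begin{equation}\label{unequal}
Y:\ \Tr(2x^3-3x^2)+h=0,\qquad Z:\ x^2=x .
\end{equation}
If $h=h'$, consider the projective space of lines in
$\{x\in E:\Tr x=0\}$, and define in it
\begin{equation}\label{equal}
Y:\ \Tr(x^3)=0,\qquad Z:\ x^2\wedge1=0 .
\end{equation}

Over $\bar k$ these are relatives of the Segre cubic; for such symmetric
cubics with many nodes, see \cite{Ka}, \cite{Go}. The twisted form
(\ref{equal}) is the cubic of the Hermite--Joubert problem. The argument
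with an abelian subgroup and leading monomials in the proof below is the
one used by Reichstein \cite{Re} for equations on traces in generic
extensions.

\begin{proposition}\label{blocks}
The pair $(Y,Z)$ is admissible over $k$. Its type is
$$
\Bigl(N-1,\ \binom Nh\Bigr)\quad\mbox{if } h<h',\qquad\quad
\Bigl(N-2,\ \frac12\binom Nh\Bigr)\quad\mbox{if } h=h'.
$$
The geometric points of $Z$ are defined over $M$.
\end{proposition}

\begin{proof}
{\em The scheme $Z$.} We work first over $M$. The quadrics
$x_i^2-x_0x_i$ define $2^N$ reduced points of $\PP^N$, none of them on
$x_0=0$. If $h<h'$, the scheme $Z_M$ is their intersection with the
hyperplane $\sum_{i\geq1} x_i=hx_0$. So it is reduced, is an
intersection of quadrics, and consists of the points $1_A$ with $|A|=h$.

Likewise, the quadrics $x_i^2-x_j^2$ define the $2^{N-1}$ reduced points
$(\pm1:\cdots:\pm1)$ of $\PP^{N-1}$. If $h=h'$, the scheme $Z_M$ is
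their intersection with the hyperplane $\sum x_i=0$. It is reduced, is
an intersection of quadrics, and consists of the points $[1_A-1_B]$,
where $\{A,B\}$ runs over the partitions of $\{1,\ldots,N\}$ into two
halves.

In both cases $S_N=\Gal(M/k)$ permutes the points transitively. Hence
$Z$ is a closed point of the stated degree.

{\em The tangent cone.} Fix $A$ with $|A|=h$, and let $B$ be its
complement. Let $T_A\subset\QQ^N$ be the space of vectors supported on
$A$ with sum of coordinates zero, and define $T_B$ in the same way. Put
$$
q(y)=\sum_{i\in A}y_i^2-\sum_{i\in B}y_i^2 .
$$
If $h<h'$, set
$$
z=1_A,\qquad e=h'1_A-h1_B,\qquad T=T_A\oplus T_B\oplus\QQ e .
$$
If $h=h'$, set $z=1_A-1_B$ and $T=T_A\oplus T_B$. In both cases
$z+T\otimes M$ is an affine chart of the ambient projective space over
$M$, centred at a point of $Z_M$. In this chart the equations
(\ref{unequal}) and (\ref{equal}) of $Y$ become, respectively,
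$$
3q(y)+2\sum y_i^3=0\qquad\mbox{and}\qquad 3q(y)+\sum y_i^3=0 .
$$

{\em Anisotropy.} As $h$ and $h'$ are powers of 2, there are elementary
abelian 2-groups $H_A$ and $H_B$ acting simply transitively on $A$ and
on $B$. The subgroup $H=H_A\times H_B$ of $S_N$ fixes the vector $z$ and
preserves $T$. So the residue field of $Z$ embeds in $M^H$ by the point
$z$, the above chart is defined over $M^H$, and its points over $M^H$
are the $z+y$ with $y\in(T\otimes M)^H$. It suffices to prove that
$q(y)\neq0$ for every non-zero $y\in(T\otimes M)^H$.

The space $T_A$ is the sum of the non-trivial characters of $H_A$, each
taken once, and similarly for $T_B$. The vector $e$ is invariant. Hence
$T$ has a basis of eigenvectors $e_\chi$ belonging to {\em pairwise
distinct} characters $\chi:H\to\{\pm1\}$. They are orthogonal for $q$,
since $q$ is $H$-invariant. The rational numbers $q(e_\chi)$ are
non-zero: $q$ is definite on $T_A$ and on $T_B$, and
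$q(e)=hh'(h'-h)\neq0$ if $h<h'$. Write $y=\sum e_\chi\otimes y_\chi$.
The invariance of $y$ means that $\gamma(y_\chi)=\chi(\gamma)y_\chi$ for
all $\gamma\in H$, and
\begin{equation}\label{diag}
q(y)=\sum_\chi q(e_\chi)\,y_\chi^2 .
\end{equation}

Choose a basis $w_1,\ldots,w_N$ of $\QQ u_1+\cdots+\QQ u_N$ consisting
of eigenvectors of $H$, so that $M=k_0(w_1,\ldots,w_N)$. Order the
monomials in the $w_i$ lexicographically. Define the leading term of a
non-zero element of $M$ as the quotient of the leading terms of a
numerator and a denominator. Taking leading terms is multiplicative, and
it commutes with $H$, because $H$ acts on the monomials by signs.
Therefore, if $y_\chi\neq0$, its leading Laurent monomial is an
eigenvector of $H$ with character $\chi$. So the non-zero $y_\chi$ have
pairwise distinct leading monomials, and the same holds for the non-zero
terms of (\ref{diag}). Their sum cannot vanish.
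\end{proof}

\subsection{}\label{table}
We call {\em basic} the pairs of Proposition \ref{blocks} and the
trivial pair of \ref{trivial}. For the latter we put $M=k=k_0$. Here are
some of their types:
$$
\begin{array}{c|cccccc}
(h,h') & (1,2)&(1,4)&(2,4)&(4,4)&(4,8)&(8,8)\\ \hline
(a,m) & (2,3)&(4,5)&(5,15)&(6,35)&(11,495)&(14,6435)
\end{array}
$$
For $(h,h')=(1,4)$ we have $Z\simeq\Spec E$, so $\Gal(Z)=S_5$. Whenever
$h<h'$, the geometric points $1_A$ of $Z$ span the ambient affine space,
since their differences include all the differences of two coordinate
vectors.

\section{Generators of the Chow group and effectivity}
\label{mainsection}

\begin{lemma}\label{combine}
Let $(a_1,m_1),\ldots,(a_r,m_r)$ be types of basic pairs, repetitions
being allowed. Over a finitely generated extension of $k_0$, there is an
admissible pair $(Y,Z)$ of type $(\sum a_j,\prod m_j)$, where $Z$ is the
product of the nodes $Z_j$ of these basic pairs and
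$\Gal(Z)\simeq\prod\Gal(Z_j)$.
\end{lemma}

\begin{proof}
Construct the basic pairs $(Y_j,Z_j)$ with disjoint sets of variables
$u^{(j)}$. We get fields $k_j\subset L_j\subset M_j=k_0(u^{(j)})$, where
$L_j$ is the residue field of $Z_j$. Choose affine charts over $k_j$
containing $Z_j$, and let $q_j$ be the corresponding quadratic forms
over $L_j$. Let $s_1,\ldots,s_r$ be new variables. Inside
$k_0(u^{(1)},\ldots,u^{(r)},s_1,\ldots,s_r)$, form the composita
$$
k=k_1\cdots k_r(s_1,\ldots,s_r),\qquad L^0=L_1\cdots L_r .
$$
The ambient field is Galois over $k$ with group $\prod\Gal(M_j/k_j)$.
This group acts transitively on the geometric points of
$Z=\prod (Z_j)_k$. So $Z$ is a closed point, with residue field
$L=L^0(s_1,\ldots,s_r)$ and with the stated Galois group.

The field $L$ is contained in the extension of $L_j$ generated by the
$u^{(i)}$, $i\neq j$, and by $s_1,\ldots,s_r$, which is purely
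transcendental. Thus $q_j$ is anisotropic over $L$, and in particular
over $L^0$. It follows that $(Y_j,Z_j)$ remains admissible over $k$.

Suppose that $\sum s_jq_j(y_j)=0$ for some vectors $y_j$ over $L$, not
all zero. We may assume that their entries lie in $L^0[s_1,\ldots,s_r]$.
Order the monomials in the $s_i$ lexicographically. If $y_j\neq0$ has
leading term $s^\alpha v$, with $v$ a non-zero vector over $L^0$, then
$s_jq_j(y_j)$ has leading term $q_j(v)s_js^{2\alpha}$, because
$q_j(v)\neq0$. In this monomial $s_j$ is the only variable with odd
exponent. So the leading monomials of the non-zero summands are
distinct, which is a contradiction. Lemma \ref{sum} now applies.
\end{proof}

For $n\geq3$, define $\mu(n)$ as the largest value of $m_1\cdots m_r$,
over all sequences $(a_j,m_j)$ of types of basic pairs with
$a_1+\cdots+a_r=n+1$. Such sequences exist because of the trivial pair.
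One finds $\mu(3)=9$, $\mu(4)=15$ and $\mu(5)=35$, and $\mu$ is
non-decreasing.

\begin{theorem}\label{main}
Let $k_0$ be a field of characteristic zero, and $n\geq3$. There exist a
finitely generated extension $K$ of $k_0$, a smooth cubic
$X\subset\PP^{n+1}_K$, a rational point $O\in X(K)$ and a closed point
$Z\in X$ of degree $\mu(n)$, for which the following hold:

(i) The class of $Z$ does not belong to the subgroup of $\CH_0(X)$
generated by the closed points of degree less than $\mu(n)$.

(ii) For every integer $e<\mu(n)$, the zero-cycle $Z-(\mu(n)-e)O$ of
degree $e$ is non-effective.

(iii) The degree of $Z$ satisfies
$\mu(n)\geq2^{\,n-\frac12(\log_2(n+3))^2}$. If $n+3$ is a power of $2$,
then
$$
\mu(n)\geq\frac12\binom{n+3}{(n+3)/2}\geq\frac{2^{n+3/2}}{\sqrt{n+3}} .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{combine}, there is an admissible pair of type
$(n+1,\mu(n))$ over a finitely generated extension of $k_0$. By Lemma
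\ref{addpoint}, we may assume that the cubic has a rational point.
Proposition \ref{smoothing} gives $K$, $X$, $O$, $Z$ and a homomorphism
$\eps_X$ with $\eps_X(Z)=1$ which vanishes on the closed points of
degree less than $\mu(n)$. This proves (i).

The value of $\eps_X$ on the cycle in (ii) is 1, and its value on every
effective cycle of degree $e$ is 0. This proves (ii).

It remains to prove (iii). For $\rho\geq2$, the basic pair with
$h=h'=2^{\rho-1}$ has type $(a_\rho,m_\rho)$, where
\begin{equation}\label{binom}
a_\rho=2^\rho-2,\qquad
m_\rho=\frac12\binom{2h}h\geq\frac{4^h}{4\sqrt h}
=2^{\,a_\rho-(\rho-1)/2}.
\end{equation}
If $n+3=2^\rho$, then $a_\rho=n+1$, and (\ref{binom}) is the second
assertion.

In general, subtract from $n+1$ the largest $a_\rho$ which does not
exceed it, and repeat until the remainder is 0 or 1. In the latter case,
add one trivial pair. Since $a_{\rho+1}=2a_\rho+2\leq3a_\rho$, each
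$\rho$ is used at most twice. All the $\rho$ which are used satisfy
$2\leq \rho\leq\log_2(n+3)$, and the sum of the $a_\rho$ used is at
least $n$. Hence (\ref{binom}) gives
$$
\log_2\mu(n)\ \geq\ n-\sum_{2\leq\rho\leq\log_2(n+3)}(\rho-1)
\ \geq\ n-\tfrac12\bigl(\log_2(n+3)\bigr)^2 .
$$
\end{proof}

Other choices of basic pairs exclude other sets of generators.

\begin{corollary}\label{other}
Let $n\geq3$. For each of the following properties there is a smooth
cubic $X\subset\PP^{n+1}_K$ with a rational point, over a finitely
generated extension $K$ of $k_0$, which has this property:

a) $\CH_0(X)$ is not generated by the solvable points of $X$;

b) $\CH_0(X)$ is not generated by the images of the groups
$\CH_0(X\cap \Pi)$, where $\Pi$ runs over all the hyperplanes of
$\PP^{n+1}_K$.
\end{corollary}

\begin{proof}
a) Apply Lemma \ref{combine} to the basic pair of type $(4,5)$ and $n-3$
trivial pairs, and then apply Lemma \ref{addpoint}. By \ref{table},
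$\Gal(Z)=S_5$. By Proposition \ref{smoothing}, b), the non-zero
homomorphism $\eps_X$ vanishes on all solvable points.

b) Write $n+1$ as a sum of 2's and of at most one 5, and use the basic
pairs with $(h,h')=(1,2)$ and $(2,4)$, in their given affine charts. By
\ref{table}, the geometric points of each $Z_j$ span its affine space.
Hence their product lies in no hyperplane. We conclude by Lemma
\ref{addpoint} and Proposition \ref{smoothing}, c).
\end{proof}

The cubics of Theorem \ref{main} are special, but the conclusion extends
to the generic one.

\begin{corollary}\label{generic}
Let $X_{\mathrm{gen}}\subset\PP^{n+1}$, $n\geq3$, be the cubic whose
coefficients $b_I$ are independent variables over $k_0$. Over some
extension of $k_0(b_I)$, it has a rational point $O'$ and a closed point
$Z'$ of degree $\mu(n)$ satisfying (i) and (ii) of Theorem \ref{main}.
\end{corollary}

\begin{proof}
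Let $\sum c_Ix^I=0$ be the equation of the cubic $X$ of Theorem
\ref{main}, and let $K_1=K(g_I)$ with new variables $g_I$. The
admissible pair from which $X$ was built stays admissible after
adjoining the $g_I$. So $\eps_X$ is defined on $\CH_0(X_{K_1})$, with
the same properties.

The equation $\sum(c_I+sg_I)x^I=0$ defines a smooth scheme over
$K_1[[s]]$ with special fibre $X_{K_1}$. Its coefficients are
algebraically independent over $k_0$. Hence its generic fibre $X'$ is
obtained from $X_{\mathrm{gen}}$ by a field extension. By Hensel's
lemma, $O$ and $Z$ lift to closed subschemes which are finite and
\'etale over $K_1[[s]]$. Their generic points $O',Z'\in X'$ have degrees
1 and $\mu(n)$, and specialize to $O$ and $Z$. By \ref{spec}, the
composite $\eps_X\circ\sigma:\CH_0(X')\to\ZZ/2$ takes the value 1 on
$Z'$ and vanishes on all points of smaller degree. This gives (i) and
(ii) as before.
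\end{proof}

\begin{remark}
The exponential rate in Theorem \ref{main} is the best that one
anisotropic node can give. Its geometric points are isolated common
zeros of the $n+1$ partial derivatives of an affine cubic polynomial. By
B\'ezout's theorem, its degree is therefore at most $2^{n+1}$.
\end{remark}

We end by showing that the obstruction is not stable under extensions of
odd degree, although it takes values in $\ZZ/2$. The following statement
holds on every cubic with a rational point, and comes from the classical
chord construction.

\begin{proposition}\label{odd}
Let $X$ be a smooth cubic of positive dimension over $K$, let
$O\in X(K)$, and let $P$ be a closed point of degree $d$. There is an
extension $K'/K$ of odd degree over which $P-(d-1)O$ is rationally
equivalent to a rational point.
\end{proposition}

\begin{proof}
Let $F$ be an extension of $K$. The intersection class
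$\lambda=X_F\cdot\ell\in\CH_0(X_F)$ does not depend on the line $\ell$
over $F$. Given an effective zero-cycle $w$ of degree 2, take a line
$\ell$ through its support, tangent to $X$ if $w$ is twice a rational
point. Then $w+Q\sim\lambda$ for some $Q\in X(F)$: one takes the
residual point if $\ell\not\subset X_F$, and any rational point of
$\ell$ otherwise. Applying this again to $Q+O$, we find $Q'\in X(F)$
with $w\sim Q'+O$.

Let $S(F)\subset\CH_0(X_F)$ be the set of classes $Q-O$ with
$Q\in X(F)$. By the above, $S(F)$ is closed under addition, and the
push-forward from a quadratic extension $F'/F$ maps $S(F')$ into $S(F)$.

Let $K'$ be the fixed field of a Sylow 2-subgroup of $\Gal(P)$. The
residue field of any point $P_i$ of $X_{K'}$ lying over $P$ is reached
from $K'$ by a tower of quadratic extensions. Hence
$P_i-(\deg P_i)O\in S(K')$. Summing over $i$ gives
$P_{K'}-dO\in S(K')$.
\end{proof}

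\begin{thebibliography}{EKM}

\bibitem[AS]{AS} V.~Alexeev, S.~Schreieder,
{\em Two proofs of the Cassels--Swinnerton-Dyer conjecture for cubic
surfaces}, arXiv:2609.15930.

\bibitem[CL]{CL} A.~Chatzistamatiou, M.~Levine,
{\em Torsion orders of complete intersections},
Algebra Number Theory {\bf 11} (2017), 1779--1835.

\bibitem[CT-1]{CT-1} J.-L.~Colliot-Th\'el\`ene,
{\em Z\'ero-cycles sur les surfaces de del Pezzo (Variations sur un
th\`eme de Daniel Coray)}, Enseign. Math. {\bf 66} (2020), 447--487;
arXiv:2005.06876.

\bibitem[CT-2]{CT-2} J.-L.~Colliot-Th\'el\`ene,
{\em Non rationalit\'e stable d'hypersurfaces cubiques sur des corps non
alg\'ebriquement clos}, in: $K$-Theory (Mumbai, 2016),
Hindustan Book Agency, 2018.

\bibitem[CTI]{CTI} J.-L.~Colliot-Th\'el\`ene, F.~Ischebeck,
{\em L'\'equivalence rationnelle sur les cycles de dimension z\'ero des
vari\'et\'es alg\'ebriques r\'eelles},
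C. R. Acad. Sci. Paris {\bf 292} (1981), 723--725.

\bibitem[Co]{Co} D.~Coray,
{\em Algebraic points on cubic hypersurfaces},
Acta Arith. {\bf 30} (1976), 267--296.

\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev,
{\em The algebraic and geometric theory of quadratic forms},
Amer. Math. Soc. Colloq. Publ. {\bf 56}, 2008.

\bibitem[Fu]{Fu} W.~Fulton,
{\em Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GLL]{GLL} O.~Gabber, Q.~Liu, D.~Lorenzini,
{\em The index of an algebraic variety},
Invent. Math. {\bf 192} (2013), 567--626.

\bibitem[Go]{Go} V.~Goryunov,
{\em Symmetric quartics with many nodes},
Adv. Soviet Math. {\bf 21} (1994), 147--161.

\bibitem[Ka]{Ka} T.~Kalker,
{\em Cubic fourfolds with fifteen ordinary double points},
Thesis, Leiden, 1986.

\bibitem[Ma]{Ma} Q.~Ma,
{\em Closed points on cubic hypersurfaces},
Michigan Math. J. {\bf 70} (2021), 857--868.

\bibitem[Mad]{Mad} D.~Madore,
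{\em \'Equivalence rationnelle sur les hypersurfaces cubiques de
mauvaise r\'eduction}, J. Number Theory {\bf 128} (2008), 926--944.

\bibitem[Re]{Re} Z.~Reichstein,
{\em On a theorem of Hermite and Joubert},
Canad. J. Math. {\bf 51} (1999), 69--95.

\bibitem[Sp]{Sp} T.~A.~Springer,
{\em Sur les formes quadratiques d'indice z\'ero},
C. R. Acad. Sci. Paris {\bf 234} (1952), 1517--1519.

\bibitem[V-1]{V-1} C.~Voisin,
{\em Rank $2$ vector bundles and degrees of points of del Pezzo
surfaces}, arXiv:2509.17996.

\bibitem[V-2]{V-2} C.~Voisin,
{\em Unboundedness of zero-cycles on higher dimensional Fano manifolds},
arXiv:2511.23080.

\end{thebibliography}

\end{document}
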